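\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[headings]{fullpage}

\newtheorem{thmintro}{Theorem}
\newtheorem{quest}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ptn}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defintro}{Definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\QQ}{\mathbf Q}\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}\newcommand{\LL}{\mathbf L}
\newcommand{\TT}{\mathbf t}\newcommand{\hh}{\mathbf h}
\newcommand{\TTT}{\mathscr T}\newcommand{\NNN}{\mathscr N}
\newcommand{\KKK}{\mathscr K}\newcommand{\DDD}{\mathscr D}
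\newcommand{\CCC}{\mathscr C}\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}\newcommand{\sS}{\mathsf S}

\begin{document}

\title[Failure of the Manin--Peyre formula]{Twisted rational surfaces\\ and the failure of the Manin--Peyre formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Peyre's asymptotic formula for the number of rational points of bounded anticanonical height is false for almost Fano surfaces.

We construct a sequence of split rational surfaces over $\QQ$ with big anticanonical class and polyhedral effective cone. The formula fails for all but finitely many of them, whichever thin set is removed, and so does its variant for free points. The multi-height formula fails on every one of them.

The proofs are unconditional. They compare the equidistribution statements that the formula would imply on different twists of one fibration.
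\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article gives counterexamples of dimension two to Peyre's refinement of Manin's conjecture for almost Fano varieties.

The conjecture originates in the works of Franke--Manin--Tschinkel \cite{FMT89} and Batyrev--Manin \cite{BM90}. Peyre described its leading constant \cite{Pey95}, and later formulated it for varieties whose anticanonical class is only assumed to be big \cite{Pey03}. In that generality it holds for toric varieties \cite{BT98} and for equivariant compactifications of vector groups \cite{CLT02}.

Removing a closed subset of points is not enough, as was shown by Batyrev--Tschinkel \cite{BT96} and, for surfaces, by Gao \cite{Gao23}. Three remedies have been proposed. One may remove a thin set \cite{Pey03,LST22}, keep only the sufficiently free points \cite{Pey17}, or prescribe all the heights at once \cite{Pey21}. Sawin showed, using Hilbert schemes of two points, that the second remedy alone does not suffice \cite{Saw20}. Very recently, Lehmann and Tanimoto gave a counterexample to Manin's conjecture among almost Fano varieties \cite{LT26}; we use nothing from their work. To our knowledge, none of the three versions was known to fail for a surface.

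We show that all three do. The difficulty lies in the factor $\alpha$ of Peyre's constant, which measures the whole dual of the effective cone. On our surfaces, an open part of that cone cannot carry the number of points assigned to it.

\subsection*{Framework}

\begin{defintro}[\cite{Pey03}]
A smooth projective geometrically integral variety $X$ is \emph{almost Fano} if $H^1(X,\mathscr O_X)=H^2(X,\mathscr O_X)=0$, its geometric Picard group is torsion-free, and $-K_X$ lies in the interior of the effective cone $\Eff(X)$.
\end{defintro}

We only consider almost Fano surfaces $X$ obtained from a Hirzebruch surface over $\QQ$ by blowing up rational points, so that Peyre's cohomological factor is $1$. Let $\rho$ be the Picard rank and put
\[
\alpha(X)=\frac1{(\rho-1)!}\int_{\Eff(X)^\vee}e^{K_X\cdot\beta}\,\mathrm d\beta ,
\]
the measure being normalised by the lattice $\Pic(X)^\vee$. An adelic metric on $\omega_X^{-1}$ defines a height $H$. It also defines measures $\tau_v=\|\partial_w\wedge\partial_z\|_v\,\mathrm dw\,\mathrm dz$ on $X(\QQ_v)$, in local coordinates $(w,z)$, and the Tamagawa measure $\tau_H=\tau_\infty\prod_p(1-1/p)^\rho\tau_p$.

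A \emph{box} is a Borel set $W=\prod_vW_v$ of adelic points such that $W_v=X(\QQ_v)$ for almost all $v$ and each $W_v$ has negligible boundary.

\begin{quest}[Thin sets, \cite{Pey03}]\label{q:thin}
Is there a thin set $Z\subset X(\QQ)$ such that, for every adelic metric,
\[
\#\{P\in X(\QQ)\setminus Z\mid H(P)\leqslant B\}\sim\alpha(X)\,\tau_H(X(\mathbf A_\QQ))\,B(\log B)^{\rho-1}\ ?
\]
\end{quest}

An adelic norm on the tangent bundle turns the tangent space at $P\in X(\QQ)$ into a Euclidean lattice of degree $\log H(P)$. If $\mu_{\min}(P)$ is its smallest slope, the \emph{freeness} $l(P)$ is $2\mu_{\min}(P)/\log H(P)$ when $\mu_{\min}(P)>0$, and $0$ otherwise.

\begin{quest}[Free points, \cite{Pey17}]\label{q:free}
Is it true that, for every adelic norm, every box $W$ of positive measure and every $\kappa>0$,
\[
\#\{P\in X(\QQ)\cap W\mid H(P)\leqslant B,\ l(P)\geqslant(\log\log B)^{-\kappa}\}\sim\alpha(X)\,\tau_H(W)\,B(\log B)^{\rho-1}\ ?
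\]
\end{quest}

Finally, logarithmic heights attached to a basis of $\Pic(X)$ define a multi-height $\hh:X(\QQ)\to\Pic(X)^\vee_\RR$.

\begin{quest}[All the heights, with equidistribution, {\cite[\S4]{Pey21}}]\label{q:multi}
Let $\beta$ be an interior point of $\Eff(X)^\vee$. Is there a thin set $Z$ such that, for every box $W$ of positive measure and every compact polyhedron $\DDD$ with non-empty interior,
\[
\#\{P\in (X(\QQ)\cap W)\setminus Z\mid\hh(P)\in\DDD+\beta\log B\}\sim\tau_H(W)\,B^{-K_X\cdot\beta}\int_\DDD e^{-K_X\cdot\beta'}\mathrm d\beta'\ ?
\]
\end{quest}

\subsection*{Main results and structure of the paper}

Fix an integer $r\geqslant4$. We call an integer $n$ \emph{admissible} if $n>r$ and
\[
e_n=n+2-\tfrac43r>0 .
\]
In Section~\ref{s:surfaces} we blow up the Hirzebruch surface $\mathbf F_n$ three times in each of $r$ fibres, so that these fibres become chains of four curves of multiplicities $1,2,3,1$. For admissible $n$, the resulting surface $X_n$ is almost Fano, of Picard rank $3r+2$, and its effective cone is spanned by finitely many curves.

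\begin{thmintro}\label{t:main}\leavevmode
\begin{enumerate}
\item The answer to Question~\ref{q:thin} is negative for $X_n$, for all but finitely many $n$.
\item The answer to Question~\ref{q:free} is negative for $X_n$, for all but finitely many $n$.
\item If $r=101$, the answer to Question~\ref{q:thin} is negative for at least one of $X_{133}$ and $X_{134}$.
\end{enumerate}
\end{thmintro}

The proof does not tell which values of $n$ are exceptional, if any. For the multi-height there is no exception. Let $\Gamma$ be the pull-back of $-K_{\PP^1}$ under the ruling $X_n\to\PP^1$, minus the ramification divisor of the ruling.

\begin{thmintro}\label{t:multi}
Let $n$ be admissible. The interior points $\beta$ of $\Eff(X_n)^\vee$ with $\Gamma\cdot\beta<0$ form a non-empty open cone. For each of them:
\begin{enumerate}
\item the answer to Question~\ref{q:multi} is negative;
\item if $\DDD$ is compact and $B$ is large, every rational point with multi-height in $\DDD+\beta\log B$ has freeness zero.
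\end{enumerate}
\end{thmintro}

The same cone gives a negative answer to the motivic analogue of these questions, as formulated by Faisant \cite[Question~1]{Fai23} after Peyre; see Proposition~\ref{p:curves}. The divisor $-K_{X_n}$ is not nef, and our results say nothing about Fano or weak Fano varieties.

\subsubsection*{Comparing the twists}
By the Riemann--Hurwitz formula, a rational curve that dominates the base has non-negative degree on $\Gamma$. The analogous inequality for rational points is of $abc$ type and is not known. The link between multiple fibres, powerful values of binary forms and $abc$ is familiar \cite{Gra98,Cam04}, and towers of blow-ups were used in a related way for Vojta's conjecture in \cite{Yas18}.

We avoid $abc$ in two steps. First, a fibre that violates the inequality carries too many points, so the conjectural formula itself implies the inequality. This is not yet a contradiction, because an excess of points in the rest of the cone might make up for the missing ones. Second, the surfaces $X_n$ are twists of one another over $\PP^1$, so their points are counted by a single measure which does not depend on $n$. Each twist prescribes one integral of that measure, and infinitely many twists determine it.

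Section~\ref{s:boxes} parametrises the points of suitable boxes, in the manner of universal torsors \cite{Sal98}. The common measure is constructed in Section~\ref{s:measure}. The theorems are proved in Sections~\ref{s:thin} and~\ref{s:free}.

\subsubsection*{Convention}
The index $i$ runs over $\{1,\dots,r\}$ and $k=3r+1$. For an integer $N\geqslant1$, let $\nu(N)$ be its number of distinct prime factors and $\psi(N)=\prod_{p\mid N}(1-1/p)$. Implied constants may depend on the surfaces, boxes and metrics under consideration.

\section{A family of rational surfaces}\label{s:surfaces}

\subsection{Construction}
We obtain $\mathbf F_n$ by gluing two copies of $\mathbf A^1\times\PP^1$, with coordinates $(w,z)$ and $(w',z')=(1/w,z/w^n)$. Put $t_i=1-iw$. For each $i$ we blow up, in this order:
\begin{itemize}
\item the point $t_i=z=0$;
\item the point where the exceptional curve meets the strict transform of the fibre;
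\item the point where the two exceptional curves meet.
\end{itemize}
This defines $X_n$, together with a ruling $\pi:X_n\to\PP^1$ given by $w$. Its Picard rank is $\rho=k+1$. The same construction gives a smooth projective model over $\ZZ[1/r!]$, with $p^2+\rho p+1$ points modulo each prime $p>r$.

Let $\sS$, $\sS'$ and $\sF$ be the strict transforms of $z=\infty$, $z=0$ and $w=\infty$. Near the fibre $t_i=0$, the model is toric for the coordinates $(t_i,z)$. Its fan is described by the following table, in which consecutive vectors form bases of $\ZZ^2$ and span the maximal cones.
\begin{equation}\label{e:fan}
\begin{array}{c|cccccc}
\text{curve}&\sS&\sA_i&\sB_i&\sC_i&\sD_i&\sS'\\ \hline
\text{orders of }(t_i,z)&(0,-1)&(1,0)&(2,1)&(3,2)&(1,1)&(0,1)
\end{array}
\end{equation}
The curves $\sS,\sF,\sB_i,\sC_i,\sD_i$ form a basis of $\Pic(X_n)$. The divisors of $t_i$ and $z$ give
\begin{equation}\label{e:relations}
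\sF\sim\sA_i+2\sB_i+3\sC_i+\sD_i,\qquad
\sS'\sim\sS+(n-r)\sF+\sum_i(\sA_i+\sB_i+\sC_i).
\end{equation}
The rational section $\sigma=\partial_w\wedge\partial_z$ of $\omega_{X_n}^{-1}$ has divisor
\begin{equation}\label{e:sigma}
\operatorname{div}(\sigma)=2\sS+(n+2)\sF-\sum_i(2\sB_i+4\sC_i+\sD_i).
\end{equation}
Consequently
\begin{equation}\label{e:K}
\begin{aligned}
-K_{X_n}&\sim2\sS+(n+2-r)\sF+\sum_i(\sA_i-\sC_i)\\
&\sim_\QQ2\sS+e_n\sF+\tfrac13\sum_i(4\sA_i+2\sB_i+\sD_i).
\end{aligned}
\end{equation}
The divisor of Theorem~\ref{t:multi} is $\Gamma=2\sF-\sum_i(\sB_i+2\sC_i)$.

\begin{lemma}
If $n$ is admissible, then $\Eff(X_n)$ is spanned by $\sS$ and the curves $\sA_i,\sB_i,\sC_i,\sD_i$, and $X_n$ is almost Fano.
\end{lemma}

\begin{proof}
The group $\mathbf G_m$ acts on $X_n$ by scaling $z$. By Borel's fixed point theorem, every non-empty complete linear system contains an invariant divisor. The invariant irreducible curves are $\sS$, $\sS'$ and the components of the fibres, so the first claim follows from \eqref{e:relations}. By the second line of \eqref{e:K}, $-K_{X_n}$ is a combination of all the generators with positive coefficients. The other conditions hold for any rational surface.
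\end{proof}

From now on, $n$ is always admissible.

\subsection{The dual cone}
For $\beta\in\Pic(X_n)^\vee_\RR$, write $\mathsf s,\mathsf f,\mathsf a_i,\dots,\mathsf d_i$ for its values on $\sS,\sF,\sA_i,\dots,\sD_i$. In these coordinates the dual cone does not depend on $n$. It is $\{\mathsf s\geqslant0\}\times\KKK$, where
\[
\KKK=\{\mathsf a_i,\mathsf b_i,\mathsf c_i,\mathsf d_i\geqslant0,\quad \mathsf a_i+2\mathsf b_i+3\mathsf c_i+\mathsf d_i=\mathsf f\ \text{ for all }i\}
\]
has dimension $k$ and carries the measure $\mathrm d\mathsf f\prod_i\mathrm d\mathsf b_i\,\mathrm d\mathsf c_i\,\mathrm d\mathsf d_i$.

Let $\Pi$ be the polytope $\KKK\cap\{\mathsf f=1\}$. Let $\lambda$ be the image of its Lebesgue measure under the function $\sum_i(\mathsf a_i-\mathsf c_i)$. This is a measure on $[-r/3,r]$. At the vertex of $\Pi$ where every $\mathsf c_i$ equals $1/3$, we have
\[
\sum_i(\mathsf a_i-\mathsf c_i)=-r/3<-1,\qquad \Gamma\cdot\beta=2-2r/3<0 .
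\]
Both inequalities persist nearby. This proves the first assertion of Theorem~\ref{t:multi}, and also that
\begin{equation}\label{e:mass}
\lambda\big([-r/3,-1)\big)>0 .
\end{equation}
Put
\begin{equation}\label{e:I}
I_n=\int\frac{\mathrm d\lambda(\varphi)}{(n+2-r+\varphi)^k}
=\frac1{(k-1)!}\int_\KKK e^{-(n+2-r)\mathsf f-\sum_i(\mathsf a_i-\mathsf c_i)} .
\end{equation}
By \eqref{e:K}, we have $\alpha(X_n)=I_n/(2k)$.

\subsection{Curves}
The next statement is not used later, but it shows the obstruction in its simplest form. We write $\Hom^\beta(\CCC,X_n)_V$ for the space of morphisms of class $\beta$ whose image meets $V$, and $\LL$ for the class of the affine line.

\begin{ptn}\label{p:curves}
Let $\CCC$ be a smooth connected projective complex curve of genus $g$, and let $V\subset X_{n,\CC}$ be a dense open subset. If $\sF\cdot\beta>0$ and $\Gamma\cdot\beta<2-2g$, then $\Hom^\beta(\CCC,X_n)$ is empty. As $\beta$ moves away from the boundary of $\Eff(X_n)^\vee$, the class
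\[
[\Hom^\beta(\CCC,X_n)_V]\,\LL^{K_{X_n}\cdot\beta}
\]
has no limit in the localised Grothendieck ring of varieties, completed either by dimension or by weight.
\end{ptn}

\begin{proof}
If $f$ has class $\beta$, then $\pi\circ f$ has degree $\sF\cdot\beta>0$ and its ramification divisor contains $\sum_if^*(\sB_i+2\sC_i)$. The Riemann--Hurwitz formula gives $\Gamma\cdot\beta\geqslant2-2g$. Hence the normalised class is eventually zero along any rational interior ray on which $\Gamma$ is negative.

On the other hand, some rational curve passes through a general point of $V$ and a point of each generator of $\Eff(X_n)$ \cite[Theorem~4.27]{Deb01}. Its class is interior. Composing with covers $\CCC\to\PP^1$ of large degree, we get non-empty spaces of dimension at least $-K_{X_n}\cdot\beta+2(1-g)$ \cite[Chapter~2]{Deb01}. Their normalised classes have weight bounded below, so they do not tend to zero.
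\end{proof}

\section{Rational points in adelic boxes}\label{s:boxes}

In this section we describe boxes on which the height is a monomial and whose measure does not depend on $n$.

\subsection{Standard boxes}
Let $U\subset X_n$ be the open subset $\prod_it_i\neq0$ of the affine plane with coordinates $(w,z)$.

\begin{defn}\label{d:box}
Let $\NNN$ be a finite non-empty set of admissible integers. Choose a squarefree integer $q$ divisible by all primes $p\leqslant r$, an integer $w_0$ with $\prod_i(1-iw_0)$ prime to $q$, and integers $z_n$ prime to $q$ for $n\in\NNN$. The associated \emph{standard boxes} $W_n\subset X_n(\mathbf A_\QQ)$ are defined by the following conditions in $U$:
\[
\begin{cases}
|w|\leqslant 1/(2r),\quad 0<z\leqslant1&\text{at the real place},\\
w\in w_0+p\ZZ_p,\quad z\in z_n+p\ZZ_p&\text{at the primes }p\mid q .
\end{cases}
\]
We give $\omega_{X_n}^{-1}$ the model metric at $p\nmid q$. At the other places we take any continuous metric such that $\|\sigma\|_v=1$ on the set just described.
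\end{defn}

The Tamagawa measure of $W_n$ is then
\[
\tau=\frac1{rq^2}\,\psi(q)^\rho\prod_{p\nmid q}\Big(1-\frac1p\Big)^\rho\Big(1+\frac\rho p+\frac1{p^2}\Big)>0,
\]
which is independent of $n$.

\begin{lemma}\label{l:avoid}
Given thin sets $Z_n\subset X_n(\QQ)$ for $n\in\NNN$, the standard boxes can be chosen so that $W_n\cap Z_n=\varnothing$ for all $n\in\NNN$.
\end{lemma}

\begin{proof}
The set $Z_n\cap U$ is thin in $\PP^2(\QQ)$. It is therefore a finite union of pieces, each contained in a proper closed subset or in the image of the rational points of an integral cover of degree at least two. For each piece there are $c<1$ and infinitely many primes $p$ such that its reduction modulo $p$ has at most $cp^2$ elements \cite[Theorem~3.6.2]{Ser08}.

There are $p^2-O(p)$ pairs $(w,z)$ modulo $p$ with $z\prod_it_i\ne0$. So we may attach to each piece of each $Z_n$ a prime $p>r$ and such a pair outside its reduction, all these primes being distinct. Let $q$ be the product of these primes and of the primes $p\leqslant r$. At a prime attached to $Z_n$, the chosen pair prescribes $(w_0,z_n)$, and we take $z_{n'}\equiv1$ for $n'\neq n$. At $p\leqslant r$ we take $w_0\equiv0$ and all $z_n\equiv1$.
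\end{proof}

\subsection{Parametrisation}
Fix standard boxes. Let $\TTT$ be the set of tuples of integers
\[
\TT=(u,v,(a_i,b_i,c_i,d_i)_i),
\]
all positive except possibly $v$, such that
\begin{gather*}
\gcd(u,v)=1,\qquad |v|\leqslant u/(2r),\qquad v\equiv w_0u \pmod q,\\
u-iv=a_ib_i^2c_i^3d_i,\qquad\gcd(a_i,c_id_i)=\gcd(b_i,d_i)=1 .
\end{gather*}
This set does not depend on $n$. The integers $\ell_i=u-iv$ lie in $[u/2,3u/2]$. Since every prime $p\leqslant r$ divides $q$, the integers $q,u,\ell_1,\dots,\ell_r$ are pairwise coprime. We attach to $\TT$ the quantities
\begin{gather*}
R=\prod_ib_ic_id_i,\qquad R'=\prod_ia_ib_ic_i,\qquad\Theta=u^{-2}\prod_ib_ic_i^2,\\
Y_n=\frac{u^n}{\prod_ib_ic_i^2d_i},\qquad Q_n=\frac{u^{n+2}}{\prod_ib_i^2c_i^4d_i}.
\end{gather*}
The ratio $Y_n/Q_n=\Theta$ is independent of $n$. From $b_ic_i^2d_i\leqslant\ell_i$ and $b_i^2c_i^4d_i\leqslant\ell_i^{4/3}$ we get
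\begin{equation}\label{e:sizes}
R,R'\ll u^r,\qquad Y_n\gg u,\qquad u^{e_n}\ll Q_n\leqslant u^{n+2}.
\end{equation}

\begin{lemma}\label{l:param}
The formulas $w=v/u$ and $z=y/(xY_n)$ give a bijection between $X_n(\QQ)\cap W_n$ and the triples $(\TT,x,y)$, where $\TT\in\TTT$ and $x,y$ are positive integers such that
\[
\gcd(x,qR)=\gcd(y,xR')=1,\qquad y\leqslant xY_n,\qquad y\equiv z_nxY_n\pmod q .
\]
The corresponding point $P$ has height $H(P)=x^2Q_n$. Up to $O(1)$, its logarithmic heights with respect to $\sS,\sF,\sB_i,\sC_i,\sD_i$ are the logarithms of $x,u,b_i,c_i,d_i$.
\end{lemma}

\begin{proof}
Let $P\in X_n(\QQ)\cap W_n$ and write $w=v/u$ in lowest terms with $u>0$. The positive rational number $\xi=zu^n$ is a unit at the primes dividing $q$. Let $p\nmid q$.

Suppose that $p\mid\ell_i$. Then $p\nmid u$, so the valuations of $(t_i,z)$ are those of $(\ell_i,\xi)$. This vector is, in a unique way, a combination with non-negative integer coefficients of the six vectors in \eqref{e:fan}, supported on two consecutive ones. We take the six coefficients as the valuations of $x,a_i,b_i,c_i,d_i,y$.

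Suppose that $p$ divides no $\ell_i$. We take the negative and positive parts of $v_p(\xi)$ as the valuations of $x$ and $y$. Here $v_p(\xi)$ equals $v_p(z)$ if $p\nmid u$, and $v_p(z')$ if $p\mid u$.

We have obtained the unique factorisations
\[
\ell_i=a_ib_i^2c_i^3d_i,\qquad \xi=\frac yx\prod_ib_ic_i^2d_i
\]
in which non-consecutive members of each chain $x,a_i,b_i,c_i,d_i,y$ are coprime. These are the stated coprimality conditions. The other conditions express that $P\in W_n$, and the bijection follows.

For $p\nmid q$, the valuations of $x,u,b_i,c_i,d_i$ are by construction the local intersection numbers of $P$ with $\sS,\sF,\sB_i,\sC_i,\sD_i$ on the model. At the other places, $P$ stays in a compact set disjoint from these curves and $\|\sigma(P)\|_v=1$. The assertions on heights now follow from \eqref{e:sigma}.
\end{proof}

We say that $P$ \emph{lies over} $\TT$.

\begin{lemma}\label{l:fibre}
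Let $\TT\in\TTT$.
\begin{enumerate}
\item The number of points over $\TT$ with a given $x$ prime to $qR$ is
\[
q^{-1}xY_n\,\psi(xR')\big(1+O((xu)^{-1/2})\big).
\]
\item Let $\eta>0$. If $M\geqslant u^\eta$ and $M$ is large in terms of $\eta$, the number of points over $\TT$ with $M/2<x\leqslant M$ is $\gg_\eta M^2Y_n/(\log\log M)^2$.
\item At most $B\Theta$ points over $\TT$ have height at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $xR'$ is prime to $q$, M\"obius inversion gives the main term in (1) with error $O(2^{\nu(xR')})$. The relative error is $O(4^{\nu(xR')}/(xY_n))$, and we conclude by \eqref{e:sizes} and the divisor bound.

In (2), the number of $x$ prime to $qR$ is $\frac12M\psi(qR)+O(2^{\nu(qR)})$. Both $qR$ and $xR'$ are bounded by a power of $M$, so $\psi(qR)$ and $\psi(xR')$ are $\gg_\eta1/\log\log M$. Now apply (1).

Finally, the number in (3) is at most $\sum_{x^2\leqslant B/Q_n}xY_n\leqslant BY_n/Q_n$.
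\end{proof}

\section{A measure common to all the twists}\label{s:measure}

This section is devoted to the following statement. It should be compared with \eqref{e:mass} and \eqref{e:I}: the measure $\mu$ has the same integrals as $\lambda$, but no mass below $-1$.

\begin{ptn}\label{p:measure}
Let $(W_n)_{n\in\NNN}$ be standard boxes and let $\TTT'$ be any subset of $\TTT$. Assume that for every $n\in\NNN$,
\begin{equation}\label{e:hyp}
\#\{P\in X_n(\QQ)\cap W_n\text{ lying over }\TTT'\mid H(P)\leqslant B\}\sim\alpha(X_n)\,\tau B(\log B)^k .
\end{equation}
Then there is a finite positive measure $\mu$ on $[-1,r]$ such that
\begin{equation}\label{e:moments}
\int\frac{\mathrm d\mu(\varphi)}{(n+2-r+\varphi)^k}=I_n\qquad\text{for all }n\in\NNN .
\end{equation}
\end{ptn}

In the rest of the section we assume \eqref{e:hyp}, sums over $\TT$ run over $\TTT'$, and $0<\eps\leqslant 1$.

\subsection{Summing over the fibres}
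Comparing Euler factors, we find
\[
\sum_{\gcd(x,qR)=1}\frac{\psi(xR')}{x^{1+2\eps}}=\zeta(1+2\eps)\,\vartheta_\TT(\eps),
\]
where
\[
\vartheta_\TT(\eps)=\psi(R')\prod_{p\mid qR}(1-p^{-1-2\eps})\prod_{p\nmid qRR'}(1-p^{-2-2\eps}).
\]
We define a weight, independent of $n$, by
\[
m(\TT)=q^{-1}\,\Theta\,\vartheta_\TT(0).
\]

\begin{lemma}\label{l:series}
For $n\in\NNN$, the series $D_n(\eps)=\sum_\TT m(\TT)Q_n^{-\eps}$ converges, and
\[
D_n(\eps)\sim(k-1)!\,\tau I_n\,\eps^{-k}\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
By \eqref{e:hyp} and partial summation, the sum of $H(P)^{-1-\eps}$ over the points lying over $\TTT'$ converges. As $\eps\to0$ it is equivalent to
\[
k!\,\alpha(X_n)\tau\,\eps^{-k-1}=\tfrac12(k-1)!\,\tau I_n\,\eps^{-k-1}.
\]
Sum first over $y$ and replace the result by the main term of Lemma~\ref{l:fibre}(1). For fixed $T$, the finitely many pairs $(\TT,x)$ with $xu\leqslant T$ contribute a bounded amount, both before and after the replacement. For the other pairs the relative error is $O(T^{-1/2})$. All terms are non-negative, so the replacement preserves both the convergence and the equivalent. The new sum is $\zeta(1+2\eps)D_n^*(\eps)$, where
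\[
D_n^*(\eps)=q^{-1}\sum_\TT\Theta\,\vartheta_\TT(\eps)\,Q_n^{-\eps}.
\]
Hence $D_n^*(\eps)\sim(k-1)!\,\tau I_n\eps^{-k}$.

Logarithmic differentiation gives
\[
0\leqslant\log\frac{\vartheta_\TT(\eps)}{\vartheta_\TT(0)}\leqslant\eps\Big(2\sum_{p\mid qR}\frac{\log p}{p-1}+O(1)\Big).
\]
Fix $\eta\in(0,1)$. Since $\sum_{p\mid N}\log p/(p-1)=o(\log N)$, the bounds \eqref{e:sizes} show that the right-hand side is at most $\eps(\eta\log Q_n+C_\eta)$ for some constant $C_\eta$. Therefore
\[
D_n(\eps)\leqslant D_n^*(\eps)\leqslant e^{C_\eta\eps}D_n((1-\eta)\eps).
\]
We let $\eps$ and then $\eta$ tend to zero.
\end{proof}

\subsection{A Diophantine consequence}
For $u\geqslant2$, put
\[
\varphi(\TT)=\frac{\log\big(u^r/\prod_ib_i^2c_i^4d_i\big)}{\log u}.
\]
This number is at most $r$ and does not depend on $n$. For every $n$ it satisfies
\begin{equation}\label{e:phi}
\log Q_n=(n+2-r+\varphi(\TT))\log u .
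\end{equation}

\begin{lemma}\label{l:abc}
For $\TT\in\TTT'$ and $u\to\infty$, we have $\varphi(\TT)\geqslant-1-o(1)$.
\end{lemma}

\begin{proof}
Fix $n\in\NNN$ and take $\eps=1/\log Q_n$. Each term of $D_n(\eps)$ is at most the whole sum, so Lemma~\ref{l:series} gives $m(\TT)\ll(\log u)^k$. On the other hand, $\vartheta_\TT(0)\gg\psi(R')\psi(qR)\gg(\log u)^{-2}$. It follows that
\[
\prod_ib_ic_i^2\ll u^2(\log u)^{k+2},
\]
and in particular $\prod_ic_i\leqslant u^{1+o(1)}$. Finally, $b_i^2c_i^4d_i\leqslant\ell_ic_i\ll uc_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:measure}}
We use Karamata's Tauberian theorem \cite[Chapter~I, \S15]{Kor04}. It states that if a positive measure on $[0,\infty)$ has Laplace transform equivalent to $A\eps^{-k}$ as $\eps\to0$, then the mass of $[0,T]$ is equivalent to $AT^k/k!$. Only finitely many tuples have $Q_n<1$, so Lemma~\ref{l:series} gives
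\[
\sum_{\log Q_n\leqslant T}m(\TT)\sim\tau I_n\,T^k/k .
\]
By partial summation,
\begin{equation}\label{e:logaverage}
\sum_{1\leqslant\log Q_n\leqslant T}\frac{m(\TT)}{(\log Q_n)^k}\sim\tau I_n\log T .
\end{equation}

Choose $u_0\geqslant2$ so large that the tuples of $\TTT'$ with $u\geqslant u_0$ satisfy $\varphi(\TT)\geqslant-2$. Since $n+2-r\geqslant3$, they satisfy $\log u\leqslant\log Q_n\leqslant(n+2)\log u$. The equivalent in \eqref{e:logaverage} is unchanged when $T$ is multiplied by a constant. We may therefore replace its range of summation by $u_0\leqslant u\leqslant e^T$, which does not involve $n$. Consider the positive measures
\[
\mu_T=\frac1{\tau\log T}\sum_{u_0\leqslant u\leqslant e^T}\frac{m(\TT)}{(\log u)^k}\,\delta_{\varphi(\TT)}
\]
on $[-2,r]$. By \eqref{e:phi}, for every $n\in\NNN$,
\[
\int\frac{\mathrm d\mu_T(\varphi)}{(n+2-r+\varphi)^k}\longrightarrow I_n .
\]
In particular the masses of the $\mu_T$ are bounded. Any weak limit $\mu$ of a subsequence satisfies \eqref{e:moments}.

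Let $\eta>0$. By Lemma~\ref{l:abc}, only finitely many tuples have $\varphi(\TT)<-1-\eta$, and their total mass is $O_\eta(1/\log T)$. Hence $\mu$ is supported on $[-1,r]$. \qed

\subsection{The moment problem}
We now show that the conditions \eqref{e:moments} cannot hold for too many values of $n$.

\begin{lemma}\label{l:finite}
Let $\mathscr G$ be a set of admissible integers. Assume that for every finite non-empty $\NNN\subset\mathscr G$, some positive measure on $[-1,r]$ satisfies \eqref{e:moments}. Then $\mathscr G$ is finite.
\end{lemma}

\begin{proof}
Suppose that $\mathscr G=\{n_1<n_2<\cdots\}$ is infinite. Let $\mu_j$ be a measure attached to $\{n_1,\dots,n_j\}$. Its mass is at most $(n_1+2)^kI_{n_1}$. A weak limit $\mu$ of a subsequence is supported on $[-1,r]$ and satisfies \eqref{e:moments} for all $n\in\mathscr G$. The function
\[
s\longmapsto\int(1+s\varphi)^{-k}\,\mathrm d(\mu-\lambda)(\varphi)
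=\sum_{j\geqslant0}\binom{-k}{j}s^j\int\varphi^j\,\mathrm d(\mu-\lambda)(\varphi)
\]
is holomorphic for $|s|<1/r$. It vanishes at $s=1/(n+2-r)$ for all large $n\in\mathscr G$, and these points accumulate at $0$. Thus $\mu$ and $\lambda$ have the same moments. Both have compact support, so they are equal. This contradicts \eqref{e:mass}.
\end{proof}

\begin{lemma}\label{l:pair}
If $r=101$ and $\NNN=\{133,134\}$, no positive measure on $[-1,r]$ satisfies \eqref{e:moments}.
\end{lemma}

\begin{proof}
Here $k=304$, and $n+2-r$ equals $34$ or $35$. Such a measure would give
\[
I_{133}\leqslant(34/33)^{304}I_{134}\leqslant e^{9.3}I_{134}.
\]
We show that this is false.

Write the exponent in \eqref{e:I} as in the second line of \eqref{e:K}. For fixed $\mathsf f$, use $\mathsf a_i,2\mathsf b_i,\mathsf d_i$ as variables. We get
\[
I_n=C\int_0^\infty e^{-e_nh}\,G(h)^r\,\mathrm dh ,
\]
where $C>0$ is independent of $n$ and $G$ is the distribution function of a sum $E_1+E_2+E_3$ of independent exponential variables of rates $\frac43,\frac13,\frac13$. The probability that $E_2+E_3>h$ is $(1+h/3)e^{-h/3}$, and $e^{E_1/3}$ has mean $\frac43$. Hence
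\[
(1+h/3)e^{-h/3}\leqslant1-G(h)\leqslant\tfrac43(1+h/3)e^{-h/3}.
\]
In particular $G(9.3)<0.82$ and $G(21)>0.99$, so $G(9.3)^{101}<e^{-18}$ and $G(21)^{101}>\frac13$.

Since $e_{133}=\frac13$ and $e_{134}=\frac43$,
\[
I_{133}-e^{9.3}I_{134}=C\int_0^\infty e^{-h/3}(1-e^{9.3-h})\,G(h)^{101}\,\mathrm dh .
\]
The range $h\leqslant9.3$ contributes at least $-e^{9.3-18}$ to the integral. Beyond it the integrand is non-negative, and the range $h\geqslant21$ contributes at least $3e^{-7}\cdot\frac12\cdot\frac13>e^{-8}$. So the integral is positive.
\end{proof}

\section{Removing a thin set}\label{s:thin}

\subsection{The anticanonical height}
We recall Peyre's observation that the formula, when it holds for all metrics, implies equidistribution \cite[\S3]{Pey95}.

\begin{lemma}\label{l:equi}
If a thin set $Z$ answers Question~\ref{q:thin} positively for $X$, then for every adelic metric and every box $W$ of positive measure,
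\[
\#\{P\in(X(\QQ)\cap W)\setminus Z\mid H(P)\leqslant B\}\sim\alpha(X)\,\tau_H(W)\,B(\log B)^{\rho-1}.
\]
\end{lemma}

\begin{proof}
Multiply the metric at finitely many places by positive continuous functions $f_v$. This divides $H$ by $f=\prod_v f_v$ and multiplies $\tau_H$ by $f$. Now let each $f_v$ decrease to the characteristic function of the closure of $W_v$. We obtain the asymptotic upper bound for $W$.

The complement of $W$ is a finite disjoint union of boxes, to which the same upper bound applies. Since the formula holds for the whole space, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, (1) and (3)]
Let $\mathscr G$ be the set of admissible $n$ for which some thin set $Z_n$ answers Question~\ref{q:thin} positively. Let $\NNN\subset\mathscr G$ be finite and non-empty. By Lemma~\ref{l:avoid}, there are standard boxes $W_n$ disjoint from the $Z_n$. By Lemma~\ref{l:equi}, hypothesis \eqref{e:hyp} holds with $\TTT'=\TTT$. Proposition~\ref{p:measure} then provides a measure on $[-1,r]$ satisfying \eqref{e:moments}. We conclude by Lemmas~\ref{l:finite} and~\ref{l:pair}.
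\end{proof}

\begin{remark}
We used only that $\tau$ is positive and independent of $n$. So the formula cannot be repaired by multiplying Peyre's constant by a factor common to all the $X_n$.
\end{remark}

\subsection{All the heights}
\begin{proof}[Proof of Theorem~\ref{t:multi}(1)]
Suppose that a thin set $Z$ answers Question~\ref{q:multi} positively, and choose a standard box $W_n$ disjoint from $Z$. For every large $B$, this box contains a rational point with multi-height $\beta\log B+O(1)$. Let $(\TT,x_0,y_0)$ be its coordinates. By Lemma~\ref{l:param},
\[
x_0\asymp B^{\sS\cdot\beta},\qquad u\asymp B^{\sF\cdot\beta},\qquad x_0^2Q_n\asymp B^{-K_{X_n}\cdot\beta},\qquad\Theta\asymp B^{-\Gamma\cdot\beta}.
\]

Consider the points over $\TT$ with $x_0/2<x\leqslant x_0$. They lie outside $Z$, and their multi-heights lie in $\DDD+\beta\log B$ for a polyhedron $\DDD$ independent of $B$. Since $\sS\cdot\beta>0$, Lemma~\ref{l:fibre}(2) applies with $M=x_0$. Their number is therefore
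\[
\gg\frac{x_0^2Q_n\Theta}{(\log\log B)^2}\gg B^{-K_{X_n}\cdot\beta}\,\frac{B^{-\Gamma\cdot\beta}}{(\log\log B)^2}.
\]
As $\Gamma\cdot\beta<0$, this contradicts the formula for $\DDD$.
\end{proof}

\section{Free points}\label{s:free}

\subsection{The smallest slope}
If a Euclidean lattice of rank two has a saturated sublattice of rank one and degree $d'$, with quotient of degree $d''$, then
\begin{equation}\label{e:slope}
\min(d',d'')\leqslant\mu_{\min}\leqslant d''.
\end{equation}
We apply this to the kernel of $\mathrm d\pi$.

\begin{proof}[Proof of Theorem~\ref{t:multi}(2)]
The map $\mathrm d\pi$ vanishes along $\sum_i(\sB_i+2\sC_i)$. It thus defines a morphism $T_{X_n}\to\mathscr O(\Gamma)$, which is surjective outside the $r$ special fibres. Its local operator norms are bounded, and they are at most $1$ at almost all places. Hence $\mu_{\min}(P)\leqslant\Gamma\cdot\hh(P)+O(1)$ outside these fibres.

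For large $B$, a point with multi-height in $\DDD+\beta\log B$ avoids the special fibres, because $\sF\cdot\beta>0$. Its smallest slope is then negative.
\end{proof}

From now on we use the standard boxes with $q=\prod_{p\leqslant r}p$, $w_0=0$ and $z_n=1$. We norm the tangent bundle by the model at $p\nmid q$. At the other places we choose norms for which $(\partial_w,\partial_z)$ is orthonormal on the box. The induced metric on $\omega_{X_n}^{-1}$ is as in Definition~\ref{d:box}. For $\TT\in\TTT$, put
\[
\gamma(\TT)=2\log u-\sum_i\log\frac{\ell_i}{\lcm(a_i,b_i,c_i,d_i)}\leqslant2\log u .
\]

\begin{lemma}\label{l:slope}
If $e_n\geqslant4$ and $P\in X_n(\QQ)\cap W_n$ lies over $\TT$, then $\mu_{\min}(P)=\gamma(\TT)+O(1)$.
\end{lemma}

\begin{proof}
Let $p\mid\ell_i$, so that $p>3$. In a toric chart containing the reduction of $P$, the function $t_i$ is a monomial in the two coordinates, with exponents in $\{0,1,2,3\}$. So $\mathrm dt_i$ has valuation $v_p(\ell_i)-v_p(\lcm(a_i,b_i,c_i,d_i))$ at $P$. At the other primes not dividing $q$, the map $\pi$ is smooth along $P$. The remaining places contribute $O(1)$.

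The tangent line of $\PP^1$ at $\pi(P)$ has degree $2\log u+O(1)$, so in \eqref{e:slope} we have $d''=\gamma(\TT)+O(1)$. By \eqref{e:sizes},
\[
d'=\log H(P)-d''\geqslant2\log u-O(1)\geqslant d''-O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(2)}
Consider the set
\[
\TTT'=\{\TT\in\TTT\mid u\geqslant16,\ \gamma(\TT)\geqslant\log u/\log\log u\},
\]
which does not depend on $n$. Suppose that $e_n\geqslant4$ and that the answer to Question~\ref{q:free} is positive for $X_n$. By Proposition~\ref{p:measure} and Lemma~\ref{l:finite}, it suffices to prove \eqref{e:hyp} for this $n$ and this $\TTT'$.

Write $N'(B)$ for the left-hand side of \eqref{e:hyp} and put $L=\log\log B$. Let $N_\kappa(B)$ be the number of rational points of $W_n$ with $H\leqslant B$ and $l\geqslant L^{-\kappa}$. By assumption, both $N_3(B)$ and $N_{1/2}(B)$ are equivalent to the right-hand side of \eqref{e:hyp}. Recall that $H\leqslant B$ implies $\log u\ll\log B$.

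\subsubsection*{Upper bound}
Let $P$ lie over $\TT\in\TTT'$, with $H(P)\leqslant B$ and $\log u\geqslant(\log B)/L$. Then $\gamma(\TT)\gg(\log B)/L^2$. By Lemma~\ref{l:slope}, $P$ is counted by $N_3(B)$ when $B$ is large.

To treat the smaller values of $u$, apply this with $B=e^{(n+4)T}$ to the tuples of $\TTT'$ with $T/2<\log u\leqslant T$. For these tuples $M=(B/Q_n)^{1/2}$ is at least $u$. By Lemma~\ref{l:fibre}(2), each of them carries $\gg B\Theta/(\log T)^2$ points counted by $N_3(B)$, and $N_3(B)\ll BT^k$. Summing over dyadic ranges, we get
\[
\sum_{\TT\in\TTT',\ \log u\leqslant T}\Theta\ll T^k(\log T)^2 .
\]
For arbitrary large $B$, take $T=(\log B)/L$. Lemma~\ref{l:fibre}(3) then gives
\[
N'(B)\leqslant N_3(B)+O\big(B(\log B)^kL^{2-k}\big),
\]
and the error term is negligible because $k>2$.

\subsubsection*{Lower bound}
Let $P$ be counted by $N_{1/2}(B)$, with $B$ large. If $H(P)\leqslant\sqrt B$, then $P$ is counted by $N_3(\sqrt B)$. Otherwise Lemma~\ref{l:slope} gives
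\[
L^{-1/2}\log B\ll\gamma(\TT)\leqslant2\log u\ll\log B .
\]
Thus $\log\log u\sim L$ and $\gamma(\TT)\gg L^{-1/2}\log u$, so that $\TT\in\TTT'$. Therefore
\[
N'(B)\geqslant N_{1/2}(B)-N_3(\sqrt B).
\]
The two bounds prove \eqref{e:hyp}. \qed

\end{document}
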